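\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{keylemma}[lemma]{Keylemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hair}{\operatorname{Hair}}

\begin{document}

\title[Amphicheiral knots and the Melvin--Morton expansion]
{The Melvin--Morton expansion of amphicheiral knots and the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rozansky conjectured that the line of order $2n$ in the Melvin--Morton
expansion of an amphicheiral knot has denominator $\Delta^{3n+1}$, in place of
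the general bound $\Delta^{4n+1}$, where $\Delta$ is the Alexander polynomial.
We prove this conjecture and its analogue for every simple Lie algebra. Both
follow from a divisibility theorem that holds for all knots. We also show that
at a simple zero of $\Delta$ the orders of the poles of the lines grow at a rate
that does not depend on the Lie algebra.

\bigskip\noindent
Mathematics Subject Classification (2020): 57K14, 57K16, 17B37.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K\subset S^3$ be a knot with Alexander polynomial $\Delta$, normalized by
$\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$. Let $\g$ be a simple Lie algebra,
and let $J_K^\g(\lambda)$ be the quantum invariant of the $0$-framed knot
colored by the module of highest weight $\lambda$. We take $q=e^\hbar$ and give
the unknot the value $1$. There are unique power series $V_n^\g$ on the Cartan
subalgebra, called the \emph{lines} of $K$, with
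\begin{equation}\label{e:lines}
J_K^\g(\lambda)=\sum_{n\geq 0}\hbar^n\,V_n^\g(x)\Big|_{x=\hbar(\lambda+\rho)}.
\end{equation}
For a root $\alpha$ put $t^\alpha=e^{(\alpha,x)}$. Let $\Lambda$ be the ring of
Laurent polynomials over $\Q$ in the $t^\alpha$, and for $f\in\Q[t^{\pm1}]$ put
$f_\g=\prod_{\alpha>0}f(t^\alpha)\in\Lambda$. For $\g=\sltwo$ we drop the
superscript $\g$ and write $t$ for $t^\alpha$. In this case \eqref{e:lines} is
the Melvin--Morton expansion of the colored Jones polynomials (\cite{MM}).
Earlier work gives the following denominators.
$$
\begin{array}{|l|l|l|}
\hline
\mbox{Line} & \mbox{Denominator} & \mbox{Reference}\\
\hline\hline
V_0^\g & \Delta_\g & \mbox{\cite{BNG}}\\
\hline
V_n & \Delta^{2n+1} & \mbox{\cite{Ro2}}\\
\hline
V_n^\g & \mbox{a power of }\Delta_\g & \mbox{\cite{Kri}, \cite{GK}, \cite{Ga1}}\\
\hline
\end{array}
$$

The odd lines of an amphicheiral knot vanish. On the basis of computations,
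Rozansky conjectured in \cite{Ro1} that its even lines have smaller denominators
than the table predicts, namely that $\Delta^{3n+1}V_{2n}$ is a Laurent
polynomial. We derive this from a statement about arbitrary knots. Put
$P_n^\g=\Delta_\g^{2n+1}V_n^\g$.

\begin{theorem}\label{t:main}
Let $K$ be a knot, and let $D$ be the greatest common divisor of $\Delta$ and
$P_1$ in $\Q[t^{\pm1}]$. For every simple Lie algebra $\g$ and every $n\geq 0$,
the function $P_n^\g$ lies in $\Lambda$ and is divisible by
$D_\g^{\lceil n/2\rceil}$.
\end{theorem}

Note that $D$ is computed from a single line of the colored Jones polynomials
and controls all lines for all $\g$.

\begin{coro}\label{c:amph}
Let $K$ be an amphicheiral knot. For every simple Lie algebra $\g$ and every
$n\geq0$ we have
$$V_{2n+1}^\g=0,\qquad \Delta_\g^{3n+1}V_{2n}^\g\in\Lambda.$$
For the figure-eight knot the exponent $3n+1$ cannot be lowered, for any $\g$
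and any $n$. For $\sltwo$, with $z=t^{1/2}-t^{-1/2}$, we have
$$J_K=\sum_{n\geq0}\frac{\widetilde P_n}{\Delta^{3n+1}}\,(q^{1/2}-q^{-1/2})^{2n},
\qquad \widetilde P_n\in\Z[z^2].$$
\end{coro}

At simple zeros of $\Delta$ we can determine the exact growth of the poles.

\begin{theorem}\label{t:simple}
Let $\zeta\in\C$ be a simple zero of $\Delta$. There exists
$r\in\{1,2,\ldots,\infty\}$, depending only on $K$ and $\zeta$, with the following
property. For every $\g$ and every positive root $\alpha$, the order of the pole
of $V_n^\g$ along $t^\alpha=\zeta$ is at most
$$1+n+\lfloor n/r\rfloor ,$$
and equality holds whenever $r$ is finite and divides $n$.
\end{theorem}

The proofs start from the surgery formula of Kricker and Garoufalidis, which
expresses the lines by a formal Gaussian integral. Such integrals also underlie
the treatment of the $\sltwo$ lines in \cite{Ro2} and \cite{BV}, and the leading
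polar coefficient of $V_1$ at a simple zero was studied in \cite{Ga2}. Near a
simple zero of $\Delta$ the integral reduces to one in a single variable.
Multiple zeros are the main difficulty. To handle them we regard the integral as
a polynomial in the entries of the linking matrix and verify the required
relation for sufficiently general matrices. A device of this kind is used for
Seifert matrices in \cite{Lie}. Our relation is membership in a power of an
ideal, and the passage from general matrices to all matrices rests on Macaulay's
unmixedness theorem.

Sections~\ref{s:gauss}--\ref{s:rat} collect what we need about Gaussian
integrals, quantum invariants and the surgery formula. The theorems and the
corollary are proved in Section~\ref{s:proofs}.

\section{Formal Gaussian integrals}\label{s:gauss}

Let $R$ be an integral domain containing $\Q$. Give $\hbar$ degree $1$, and give
each of finitely many variables $y_i$ degree $1/2$. A \emph{potential} over $R$
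is a series
$$U=\sum_{l\geq0}\hbar^{l-1}U_l,\qquad U_l\in R[[y]],$$
all of whose monomials have positive degree. We call $U_0$ its \emph{tree part}.

A symmetric matrix $C$ over the fraction field of $R$ defines an expectation
$\E$ by Wick's rule. This means that $\E[y_iy_j]=\hbar C_{ij}$, that the
expectation of a monomial in $y$ is the sum over all pairings of its factors of
the product of the expectations of the pairs, and that $\hbar$ is treated as a
scalar. Since $\E$ preserves degrees, we can write
$$\E[\exp U]=\sum_{n\geq0}I_n\hbar^n,\qquad I_0=1.$$
This series is unchanged by a linear change of variables applied to both $U$
and $C$. If $C$ is block diagonal with respect to $y=(y',y'')$, then
$\E=\E'\circ\E''$.

\begin{lemma}\label{l:partial}
Assume that the block of $C$ belonging to $y''$ has entries in $R$. Then
$\E''[\exp U]=\exp U'$ for a potential $U'$ over $R$ in the variables $y'$. Its
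tree part is the sum over all trees whose vertices are monomials of $U_0$ and
whose edges are contractions of variables $y''$.
\end{lemma}

\begin{proof}
The logarithm of $\E''[\exp U]$ is the usual sum over connected Feynman graphs.
Consider a connected graph with first Betti number $b$ whose vertices come from
$U_{l_1},\ldots,U_{l_k}$. It carries the factor $\hbar^{b+l_1+\cdots+l_k-1}$, and
its degree is the sum of the degrees of its vertices. So the degree is positive
and the exponent of $\hbar$ is at least $-1$. The exponent is $-1$ exactly when
$b$ and all $l_i$ are zero.
\end{proof}

Now let the variables be $z_1,\ldots,z_m,\bar z_1,\ldots,\bar z_m$ with $m\geq 1$.
Let $A$ be an $m\times m$ matrix over $R$ with $d=\det A\neq0$. Define $\E_A$ by
$$\E_A[z_i\bar z_j]=\hbar\,(A^{-1})_{ij},\qquad
\E_A[z_iz_j]=\E_A[\bar z_i\bar z_j]=0.$$
A potential is \emph{balanced} if $U_l=\sum_jU_{l,j}$, where $U_{l,j}$ is
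homogeneous of degree $j$ in $z$ and of degree $j$ in $\bar z$. The term
$\hbar^{l-1}U_{l,j}$ has degree
$$e(l,j)=l-1+j,$$
so only pairs with $e(l,j)\geq1$ occur. For a balanced potential put
$$N_n=d^{2n}I_n,\qquad \gamma=d^2\hbar^{-2}\,\E_A[U_{0,2}].$$

\begin{lemma}\label{l:poly}
The elements $N_n$ and $\gamma$ are given by universal polynomials over $\Q$ in
the entries of $A$ and the coefficients of $U$. In particular they lie in $R$.
Moreover $N_1\equiv\gamma$ modulo $d$.
\end{lemma}

\begin{proof}
The inequality $e(l,j)\geq1$ implies $j\leq 2e(l,j)$. Hence a monomial of degree
$n$ in $\exp U$ requires at most $2n$ contractions. Each contraction contributes
an entry of the adjugate of $A$ divided by $d$. This proves the first statement.
The pairs with $e(l,j)=1$ are $(0,2)$, $(1,1)$ and $(2,0)$. The first contributes
$\gamma$ to $N_1$, and the other two contribute multiples of $d$.
\end{proof}

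\begin{lemma}\label{l:one}
Let $U$ be balanced, and assume that some minor of $A$ of size $m-1$ is a unit
of $R$. Then there are $c_{l,j}\in R$, indexed by the pairs with $e(l,j)\geq 1$,
such that
\begin{equation}\label{e:one}
I_n=\sum_{(k_{l,j})}\Big(\sum_{l,j}j\,k_{l,j}\Big)!\;
\prod_{l,j}\frac{1}{k_{l,j}!}\Big(\frac{c_{l,j}}{d^{\,j}}\Big)^{k_{l,j}}.
\end{equation}
The sum runs over the families of integers $k_{l,j}\geq0$ with
$\sum e(l,j)k_{l,j}=n$. In addition:

(1) $\gamma\equiv2c_{0,2}$ modulo $d$.

(2) After a choice of coordinates that depends only on $A$, the $c_{0,j}$ are
determined by $U_0$. If each $U_{0,j}$ is multiplied by $\kappa^{j-1}$, then each
$c_{0,j}$ is multiplied by $\kappa^{j-1}$.
\end{lemma}

\begin{proof}
Independent linear changes of $z$ and of $\bar z$ over $R$ perform row and column
operations on $A$. By the assumption on the minor we can reach
$A=\operatorname{diag}(d,1,\ldots,1)$. Apply Lemma~\ref{l:partial} to the
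variables $z_i,\bar z_i$ with $i\geq2$. The result is balanced, so it has the
form
$$\sum_{l,j}\hbar^{l-1}c_{l,j}(z_1\bar z_1)^j,\qquad c_{l,j}\in R.$$
Now \eqref{e:one} follows from $\E_A[(z_1\bar z_1)^k]=k!\,\hbar^kd^{-k}$.

A tree with vertices from $U_{0,j_1},\ldots,U_{0,j_k}$ has $k-1$ edges. It
therefore contributes to $c_{0,j}$ with $j-1=\sum_i(j_i-1)$, which proves (2).
As all $j_i\geq2$, it also shows that $c_{0,2}$ is the coefficient of
$z_1^2\bar z_1^2$ in $U_{0,2}$. The other monomials of $U_{0,2}$ contribute
multiples of $d$ to $\gamma$, which proves (1).
\end{proof}

\section{Jacobi diagrams and the lines}\label{s:lines}

We take $\g$ split over $\Q$, with Cartan subalgebra $\h$. The invariant form is
normalized so that long roots have square length $2$, and it is used to identify
$\h$ with $\h^*$. Put
$$\pi(x)=\prod_{\alpha>0}(\alpha,x),\qquad
\delta(x)=\prod_{\alpha>0}(t^{\alpha/2}-t^{-\alpha/2}),\qquad
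\omega=\delta/\pi.$$
The series $\omega$ is even and invariant under the Weyl group, and
$\omega(0)=1$.

Let $Z(K)$ be the Kontsevich integral of the $0$-framed knot $K$. By the
Poincar\'e--Birkhoff--Witt isomorphism we write it as a series
$\sum_\Gamma a_\Gamma\Gamma$ of Jacobi diagrams with unordered legs. We use the
normalization in which the unknot has the value $\Omega$, the exponential of
wheels computed in \cite{BLT}.

A diagram $\Gamma$ defines an invariant polynomial $f_\Gamma$ on $\g$: place the
structure tensor at the trivalent vertices, contract along the edges, and put
$x$ at every leg. The wheel $w_{2k}$ with $2k$ legs gives
$\operatorname{tr}(\ad x)^{2k}$. With $\chi$ denoting the Euler characteristic,
define
$$F_K(x)=\sum_\Gamma a_\Gamma\,\hbar^{-\chi(\Gamma)}f_\Gamma(x),\qquad x\in\h.$$
No tree components occur in $Z(K)$, so this is a power series in $\hbar$ and $x$.
For the unknot it equals $\omega$. Put
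$$G_K=F_K/\omega=\sum_{n\geq0}G_n\hbar^n.$$
The $G_n$ are Weyl invariant. Let $\omega(\hbar\partial)$ be the series of
differential operators with constant coefficients that multiplies $e^{(\mu,x)}$
by $\omega(\hbar\mu)$.

\begin{lemma}\label{l:duflo}
We have
$\sum_nV_n^\g\hbar^n=\omega(\hbar\rho)\,\delta^{-1}\,
\omega(\hbar\partial)^{-1}(\delta\,G_K)$. Consequently
\begin{equation}\label{e:VG}
V_n^\g=G_n+\sum_{k=2}^n\delta^{-1}L_k(\delta\,G_{n-k}),
\end{equation}
where $L_k$ is a Weyl invariant differential operator of order at most $k$ with
constant rational coefficients.
\end{lemma}

\begin{proof}
Let $M_\lambda$ be the simple module of highest weight $\lambda$. By \cite{LM},
the unnormalized quantum invariant is the trace on $M_\lambda$ of the
symmetrization of $\sum a_\Gamma\hbar^{\deg\Gamma}f_\Gamma$. The degree of
$\Gamma$ minus its number of legs is $-\chi(\Gamma)$. So the value of this series
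at $y\in\h$ is $F_K(\hbar y)$.

Let $f$ be an invariant polynomial on $\g$, and let $\tilde\omega$ be the
invariant extension of $\omega$ to $\g$. By Duflo's theorem (\cite{Duf}), the
symmetrization of $f$ acts on $M_\lambda$ by the value of
$\tilde\omega(\partial)^{-1}f$ at $\lambda+\rho$. By Harish-Chandra's formula for
radial parts (\cite{HC}), the restriction of $\tilde\omega(\partial)^{-1}f$ to
$\h$ is $\pi^{-1}\omega(\partial)^{-1}(\pi f|_\h)$. Since
$\pi F_K=\delta G_K$, the unnormalized invariant is
$$\dim M_\lambda\cdot\pi^{-1}\omega(\hbar\partial)^{-1}(\delta\,G_K)
\quad\mbox{at }x=\hbar(\lambda+\rho).$$
For the unknot $G_K=1$, and Weyl's denominator formula gives
$\omega(\hbar\partial)^{-1}\delta=\delta/\omega(\hbar\rho)$. Dividing the two
invariants proves the first formula. Its right side is a power series in $x$,
because anti-invariant power series are divisible by $\pi$. Equation
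\eqref{e:VG} follows because $\omega$ has no linear term.
\end{proof}

The Chevalley involution preserves the form and acts by $-1$ on $\h$. Hence
diagrams with an odd number of legs do not contribute to $F_K$, and the lines do
not depend on the orientation of $K$. Passing to the mirror image multiplies
$a_\Gamma$ by $(-1)^{\deg\Gamma}$. When the number of legs is even, this sign is
$(-1)^{\chi(\Gamma)}$. By Lemma~\ref{l:duflo}, the mirror image of $K$ has the
lines $(-1)^nV_n^\g$.

\section{The surgery formula}\label{s:rat}

A \emph{beaded diagram} is a Jacobi diagram whose edges are oriented and labeled
by rational functions of $t$ without a pole at $t=1$. The map $\Hair$ replaces a
label $f(t)$ by the power series $f(e^x)$, where $x^k$ stands for $k$ legs
attached to the edge. We use the rational form of the Kontsevich integral
(\cite{Kri}, \cite{GK}) in the following formulation.

\begin{fact}\label{f:surgery}
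For every knot $K$ there exist
\begin{itemize}
\item an $m\times m$ matrix $W(t)$ over $\Z[t^{\pm1}]$, $m\geq 1$, with
$W(t^{-1})=W(t)^T$ and $\det W=\pm\Delta$, and
\item a series $Y$, with rational coefficients, of connected beaded diagrams
with labels in $\Q[t^{\pm1}]$ and legs colored by $1,\ldots,m$, in which each
diagram has a trivalent vertex and only finitely many diagrams have a given
number of trivalent vertices,
\end{itemize}
such that
$$Z(K)=\Omega\sqcup\exp\Big(-\frac12\sum_{k\geq1}a_{2k}w_{2k}\Big)
\sqcup\Hair\langle\exp Y\rangle .$$
Here $\sum a_{2k}x^{2k}=\log\Delta(e^x)$, and $\langle\cdot\rangle$ is the sum over
all ways of joining the colored legs in pairs, where a leg of color $i$ is
joined to a leg of color $j$ by an edge labeled $-(W^{-1})_{ij}$.
\end{fact}

In this formula $K$ is obtained from the unknot by surgery on a link whose
components have linking number zero with the unknot. The matrix $W$ is the
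equivariant linking matrix of that link. The series $\exp Y$ is the strutless
part of its group-like Kontsevich integral, into which we have absorbed the
normalizing factors of the \AA rhus integral (\cite{BGRT}). Fix $W$ and $Y$, and
put $A=-W$.

For a positive root $\beta$ choose an $\sltwo$-triple
$e_\beta,h_\beta,f'_\beta$. Put $\kappa_\beta=(\beta,\beta)/2$ and
$f_\beta=\kappa_\beta f'_\beta$, so that $(e_\beta,f_\beta)=1$. Evaluate the
diagrams of $Y$ in $\g$ by letting $t$ act as $e^{\ad x}$ and by putting
$$y_i=\eta_i+\sum_{\beta>0}\big(z_i^\beta e_\beta+\bar z_i^\beta f_\beta\big),
\qquad\eta_i\in\h,$$
at the legs of color $i$. Weight each diagram with $\hbar^{-\chi}$, and call the
sum $U$.

A connected diagram has $-\chi\geq-1$. If it has $v$ trivalent vertices, then it
gives terms of degree $v/2>0$. So $U$ is a potential over $\Lambda$ in the
$z_i^\beta$, the $\bar z_i^\beta$ and the coordinates of the $\eta_i$.

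\begin{lemma}\label{l:gauss}
We have $G_K=\Delta_\g^{-1}\,\E[\exp U]$, where $\E$ is the product of the
expectations $\E_{A(t^\beta)}$ in the variables $z^\beta,\bar z^\beta$ and of an
expectation in $\eta$ with a rational covariance matrix.
\end{lemma}

\begin{proof}
Evaluate the formula of Fact~\ref{f:surgery} at $x\in\h$. The factor $\Omega$
gives $\omega$. The wheels give
$\exp(-\frac12\operatorname{tr}\log\Delta(e^{\ad x}))=\Delta_\g^{-1}$. Under
$\Hair$, a label $f(t)$ becomes the operator $f(e^{\ad x})$, which acts by
$f(t^{\pm\beta})$ on the root spaces and by $f(1)$ on $\h$. Joining two legs
lowers $\chi$ by one and contracts them with $A(e^{\ad x})^{-1}$. This is Wick's
rule for the stated expectation. (The opposite convention for orienting edges
replaces $A$ by its transpose throughout, which makes no difference below.) The
covariance on $\h$ is rational because $\det A(1)=\pm1$.
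\end{proof}

For a positive root $\alpha$, let $\Lambda_\alpha$ be obtained from $\Lambda$ by
inverting $\Delta(t^\beta)$ for all positive roots $\beta\neq\alpha$. The next
lemma isolates the root $\alpha$ and shows that the remaining tree part is
essentially independent of $\g$.

\begin{lemma}\label{l:root}
There are polynomials $S_j(t;z,\bar z)$ over $\Q[t^{\pm1}]$, $j\geq2$, which depend
only on $W$ and $Y$ and have the following property. For every $\g$ and every
positive root $\alpha$ there is a balanced potential $U^\alpha$ over
$\Lambda_\alpha$ with
$$G_K=\Delta_\g^{-1}\,\E_{A(t^\alpha)}[\exp U^\alpha],\qquad
U^\alpha_{0,j}=\kappa_\alpha^{\,j-1}S_j(t^\alpha;z,\bar z).$$
\end{lemma}

\begin{proof}
Write $z,\bar z$ for $z^\alpha,\bar z^\alpha$. Apply Lemma~\ref{l:partial} over
$\Lambda_\alpha$ to all the other variables, and call the result $U^\alpha$. Give
$z_i^\beta$, $\bar z_i^\beta$ and $\eta_i$ the weights $\beta$, $-\beta$ and $0$.
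Every monomial of $U$ has weight zero, because $e^{\ad x}$ commutes with $\ad\h$.
Contractions preserve weights, so $U^\alpha$ is balanced. Define $S_j$ to be
$U^\alpha_{0,j}$ for $\g=\sltwo$.

For general $\g$, the tree part of $U^\alpha$ is obtained by joining trees of $Y$
into a larger tree and putting $z_ie_\alpha+\bar z_if_\alpha$ at the free legs.
The joining edges may carry all weights except $\pm\alpha$. The weight on an edge
of a tree is the sum of the weights of the free legs on one side of it. It is
therefore a multiple of $\alpha$, and hence equal to $0$ or $\pm\alpha$. So the
joining edges carry weight zero, and all edges take values in the orthogonal sum
$\mathfrak s\oplus\ker\alpha$, where $\mathfrak s$ is spanned by
$e_\alpha,h_\alpha,f'_\alpha$. The summand $\ker\alpha$ is central in this sum,
and each edge meets a trivalent vertex, so this summand contributes nothing. On
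$\mathfrak s$ the label $t$ acts as it does for $\sltwo$, with $t^\alpha$ in place
of $t$.

Only the normalization remains to be compared. The form on $\mathfrak s$ is
$\kappa_\alpha^{-1}$ times the form of $\sltwo$. A tree has one more trivalent
vertex than it has internal edges, so this change gives the factor
$\kappa_\alpha^{-1}$. Each of the $j$ legs carrying
$f_\alpha=\kappa_\alpha f'_\alpha$ gives a factor $\kappa_\alpha$. The total is
$\kappa_\alpha^{j-1}$.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:simple}}\label{s:proofs}

We return to the notation of Section~\ref{s:gauss}. The following statement
makes no assumption on the minors of $A$. This is what allows $\Delta$ to have
multiple zeros and the Alexander module to be non-cyclic.

\begin{keylemma}\label{kl:ideal}
Let $U$ be a balanced potential over $R$, and let $A$ be a matrix over $R$ with
$d=\det A\neq0$. Then $N_n$ lies in the ideal $(d,\gamma)^{\lceil n/2\rceil}$
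of $R$.
\end{keylemma}

\begin{proof}
Put $\p=(d,\gamma)$ and let $n\geq1$.

1) Suppose first that some minor of $A$ of size $m-1$ is a unit. By
Lemma~\ref{l:one} we have $\p=(d,c_{0,2})$. Multiplying \eqref{e:one} by $d^{2n}$
expresses $N_n$ as a rational linear combination of products of the elements
$$c_{l,j}\,d^{\,2e-j}=c_{l,j}\,d^{\,e+l-1},\qquad e=e(l,j),$$
where the numbers $e$ in each product add up to $n$. Each of these elements lies
in $\p^{\lceil e/2\rceil}$:
\begin{itemize}
\item if $l=0$ and $e=1$, then the element is $c_{0,2}\in\p$;
\item if $l=0$ and $e\geq2$, then $e+l-1=e-1\geq\lceil e/2\rceil$;
\item if $l\geq1$, then $e+l-1\geq e\geq\lceil e/2\rceil$.
\end{itemize}
Hence each product lies in $\p^{\lceil n/2\rceil}$.

2) In general, Lemma~\ref{l:poly} allows us to assume that the entries of $A$ and
the coefficients of the $U_{l,j}$ with $e(l,j)\leq n$ are independent
indeterminates, that the other $U_{l,j}$ are zero, and that $R$ is the polynomial
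ring over $\Q$ in these indeterminates. Every other case follows from this one
by specialization.

In this ring $d$ is irreducible. It does not divide $\gamma$: the coefficient of
$z_1^2\bar z_1^2$ in $U_{0,2}$ occurs in $\gamma$ multiplied by twice the square
of a minor of size $m-1$, and $d$ does not divide such a minor. So $d,\gamma$ is a
regular sequence. It follows that each $\p^i/\p^{i+1}$ is a free
$R/\p$-module, and that all associated primes of $R/\p$ have height $2$
(\cite{Mat}, Theorems~16.2 and~17.6). Consequently all associated primes of
$R/\p^k$ have height $2$, for every $k\geq 1$. An element of $R$ therefore lies
in $\p^k$ as soon as it lies in $\p^kR_{\mathfrak q}$ for every prime
$\mathfrak q$ of height $2$.

3) For $m\geq2$ the matrices of rank at most $m-2$ form a subvariety of
codimension $4$. So a prime $\mathfrak q$ of height $2$ cannot contain all minors
of $A$ of size $m-1$. For $m=1$ the only such minor is $1$. In both cases
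step~1 applies to $R_{\mathfrak q}$ and gives
$N_n\in\p^{\lceil n/2\rceil}R_{\mathfrak q}$. By step~2 the proof is complete.
\end{proof}

Every root belongs to a basis of the root lattice. Hence, for $\zeta\in\C^*$ and a
positive root $\alpha$, the element $t^\alpha-\zeta$ is prime in
$\Lambda\otimes\C$. Denote its zero set by $H_{\alpha,\zeta}$. Distinct positive
roots are linearly independent, so distinct pairs $(\alpha,\zeta)$ give distinct
hypersurfaces. In particular, elements of $\Lambda_\alpha$ have no pole along
$H_{\alpha,\zeta}$. When $\alpha$ and $\zeta$ are fixed, we write $p(f)$ for the
order of the pole of a rational function $f$ along $H_{\alpha,\zeta}$. It is
negative when $f$ vanishes there.

\begin{lemma}\label{l:transfer}
The lines $V_n^\g$ lie in $\Lambda[\Delta_\g^{-1}]$. If $\Delta(\zeta)=0$, then
along $H_{\alpha,\zeta}$ we have
$$p(V_n^\g-G_n)\leq\max_{2\leq k\leq n}\big(p(G_{n-k})+k\big).$$
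\end{lemma}

\begin{proof}
By Lemma~\ref{l:gauss} the $G_n$ lie in $\Lambda[\Delta_\g^{-1}]$. This ring is
preserved by differentiation with respect to $x$, and
$\delta=e^{-(\rho,x)}\prod_{\beta>0}(t^\beta-1)$. So \eqref{e:VG} shows that
$V_n^\g$ is an element of $\Lambda[\Delta_\g^{-1}]$ divided by
$\prod_{\beta>0}(t^\beta-1)$. As $V_n^\g$ is regular at $x=0$, it has no pole
along the irreducible hypersurfaces $H_{\beta,1}$, which pass through this point.
This proves the first statement.

Since $\Delta(1)=1$, we have $\zeta\neq1$, and $\delta$ does not vanish
identically on $H_{\alpha,\zeta}$. Each differentiation increases $p$ by at most
one. The inequality now follows from \eqref{e:VG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\gamma(t)\in\Q[t^{\pm1}]$ be the element $\gamma$ belonging to the matrix
$A(t)$ and the quartic term $S_2$ of Lemma~\ref{l:root}. For $\sltwo$,
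Equation~\eqref{e:VG} and Lemmas~\ref{l:root} and~\ref{l:poly} give
$$P_1=\Delta^3G_1=N_1\equiv\gamma(t)\pmod\Delta .$$
So $D$ generates the ideal $(\Delta,\gamma(t))$ of $\Q[t^{\pm1}]$.

Now let $\g$ be arbitrary. Fix a positive root $\alpha$ and a zero $\zeta$ of
$\Delta$. Let $\mu\geq1$ and $\nu\leq\mu$ be the multiplicities of $\zeta$ in
$\Delta$ and in $D$. For the potential $U^\alpha$ we have $d=\pm\Delta(t^\alpha)$
and $\gamma=\kappa_\alpha\gamma(t^\alpha)$. Hence the ideal $(d,\gamma)$ of
$\Lambda_\alpha$ is generated by $D(t^\alpha)$. By Keylemma~\ref{kl:ideal}, $N_n$
is divisible by $D(t^\alpha)^{\lceil n/2\rceil}$ in $\Lambda_\alpha$. Since
$G_n=\Delta_\g^{-1}\Delta(t^\alpha)^{-2n}N_n$, we obtain
$$p(G_n)\leq b_n:=(2n+1)\mu-\lceil n/2\rceil\nu .$$
For $0\leq k\leq n$ we have $b_n-b_{n-k}\geq2k\mu-k\nu\geq k$. So
Lemma~\ref{l:transfer} gives $p(V_n^\g)\leq b_n$.

The function $P_n^\g/D_\g^{\lceil n/2\rceil}$ lies in $\Lambda[\Delta_\g^{-1}]$,
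and we have just shown that it has no pole along any component
$H_{\alpha,\zeta}$ of the zero set of $\Delta_\g$. Therefore it lies in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simple}]
Let $\mathcal O$ be the local ring of $\C[t^{\pm1}]$ at $\zeta$. Since $\det A$ has
a simple zero at $\zeta$, the matrix $A(\zeta)$ has rank $m-1$. So some minor of
$A$ of size $m-1$ is a unit of $\mathcal O$. Apply Lemma~\ref{l:one} over
$\mathcal O$ to the potential $\hbar^{-1}\sum_jS_j$, and denote the resulting
elements $c_{0,j}$ by $s_j(t)$. Let $r\geq1$ be the least integer with
$s_{r+1}(\zeta)\neq0$, and put $r=\infty$ if there is none. This definition does
not involve $\g$ or $\alpha$.

Now let $R$ be the local ring of $\Lambda\otimes\C$ along $H_{\alpha,\zeta}$. Apply
Lemma~\ref{l:one} to $U^\alpha$ over $R$, using the same change of coordinates
with $t^\alpha$ in place of $t$. By Lemma~\ref{l:root} and Lemma~\ref{l:one}(2),
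$$c_{0,j}=\kappa_\alpha^{\,j-1}s_j(t^\alpha).$$
The element $d$ vanishes to order one along $H_{\alpha,\zeta}$. A factor
$c_{l,j}d^{-j}$ in \eqref{e:one} therefore satisfies
$$p(c_{l,j}d^{-j})-e(l,j)=1-l+p(c_{l,j}),\qquad p(c_{l,j})\leq0 .$$
This difference is at most $1$. It equals $1$ only when $l=0$ and
$s_j(\zeta)\neq0$, and then $e(l,j)=j-1\geq r$. The numbers $e(l,j)$ in a term of
\eqref{e:one} add up to $n$, so at most $\lfloor n/r\rfloor$ of its factors are
of this kind. Hence $p(I_n)\leq n+\lfloor n/r\rfloor$.

Suppose that $r$ is finite and $n=ar$. A term reaches the bound only if it
consists of $a$ factors with $(l,j)=(0,r+1)$. There is exactly one such term,
namely
$$\frac{(a(r+1))!}{a!}\Big(\frac{c_{0,r+1}}{d^{\,r+1}}\Big)^a,$$
and it does reach the bound. So $p(I_n)=n+a$ in this case.

Since $G_n=\Delta_\g^{-1}I_n$, the assertions of the theorem hold with $G_n$ in
place of $V_n^\g$. For $n\leq1$ these two functions are equal. For $n\geq2$,
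Lemma~\ref{l:transfer} gives
$$p(V_n^\g-G_n)\leq1+n+\lfloor(n-2)/r\rfloor .$$
This is at most $1+n+\lfloor n/r\rfloor$, and it is strictly smaller when $r$ is
finite and divides $n$. So both assertions pass to $V_n^\g$.
\end{proof}

It remains to apply the two theorems to amphicheiral knots.

\begin{proof}[Proof of Corollary~\ref{c:amph}]
By the remarks at the end of Section~\ref{s:lines}, the odd lines vanish, whether
$K$ is positive or negative amphicheiral. In particular $P_1=0$, so $D=\Delta$.
Theorem~\ref{t:main} shows that $\Delta_\g^n$ divides
$\Delta_\g^{4n+1}V_{2n}^\g$ in $\Lambda$. Hence
$\Delta_\g^{3n+1}V_{2n}^\g\in\Lambda$.

For $\sltwo$ put $s=(q^{1/2}-q^{-1/2})^2$. Then $\hbar^2\in s+s^2\Q[[s]]$, so
$J_K=\sum_n\widetilde V_ns^n$, where $\widetilde V_n$ is a rational linear
combination of $V_0,V_2,\ldots,V_{2n}$. The lines are invariant under
$t\mapsto t^{-1}$, and therefore
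$\widetilde P_n=\Delta^{3n+1}\widetilde V_n\in\Q[z^2]$. By \cite{Ro2}, the
coefficients of $J_K$ as a series in $h=q-1$ lie in $\Z[z^2][\Delta^{-1}]$. As
$s\in h^2+h^3\Z[[h]]$, induction on $n$ shows that the $\widetilde V_n$ lie in the
same ring. The polynomial $\Delta\in\Z[z^2]$ has constant term $1$, so Gauss's
lemma gives $\widetilde P_n\in\Z[z^2]$.

For the figure-eight knot we have $\Delta=1-z^2$, with two simple zeros, and
(\cite{Hab})
$$J_K=\sum_{k\geq0}\;\prod_{i=1}^k\big(z^2-(q^{i/2}-q^{-i/2})^2\big).$$
The coefficient of $\hbar^2$ is
$$V_2=-\sum_{k\geq1}(1^2+\cdots+k^2)\,z^{2k-2}=-\frac{1+z^2}{(1-z^2)^4}.$$
In Theorem~\ref{t:simple}, the equation $V_1=0$ excludes $r=1$, and the pole of
order $4$ of $V_2$ excludes $r\geq3$. Thus $r=2$ at both zeros of $\Delta$. For
every $\g$ and every $n$, the line $V_{2n}^\g$ then has a pole of order exactly
$3n+1$ along each component of the zero set of $\Delta_\g$.
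\end{proof}

\end{document}
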